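\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Multiplicative automatic functions on $\F_q[t]$:\\ A function field analogue of the Bell--Bruin--Coons conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all multiplicative functions on $\F_q[t]$ that a finite automaton can compute from the digits of a polynomial, for every finite field and every monic base. This settles the function field form of the problem of Bell, Bruin and Coons. Apart from finitely many Euler factors, such a function is either trivial or the transport of a Hayes character by a power of the Frobenius map. The main analytic step is a prime polynomial theorem, with a power-saving error term, for all automatic functions on $\F_q[t]$.
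\end{abstract}

\section{Introduction}
\label{s1}
Our aim is to find the counterpart over $\F_q[t]$ of the following theorem of Konieczny \cite{Kon}. Recall that a sequence is \emph{automatic} if a finite automaton computes its $n$-th term from the digits of $n$ in a fixed base.

\begin{thm}[Konieczny]
\label{integers}
Let $a:\mathbb{N}\to\C$ be multiplicative and automatic. There are a finite set $S$ of primes and a function $\chi$, which is either a Dirichlet character or zero, such that $a(n)=\chi(n)$ for every $n>1$ with no prime factor in $S$.
\end{thm}

Bell, Bruin and Coons \cite{BBC} had conjectured that such a sequence agrees on the primes with an eventually periodic one. Their conjecture was proved independently in \cite{Kon} and by Klurman and Kurlberg \cite{KK}. Konieczny, Lema\'nczyk and M\"ullner \cite{KLM} then gave a complete classification. A closely related problem is the distribution of an arbitrary automatic sequence along the primes. It was treated by M\"ullner \cite{Mul}, following Mauduit and Rivat \cite{MR}, and recently in several bases by M\"ullner and Shubin \cite{MS}.

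These results all concern the integers. Over $\F_q[t]$ the literature deals with particular functions of the digits, such as prescribed coefficients \cite{Pol}, linear and quadratic phases \cite{BL}, and restricted digits \cite{Por,AL}. To our knowledge, neither of the two general problems has been solved there. We solve both.

Let $p$ be the characteristic of $\F_q$, and fix a monic nonconstant base $b\in\F_q[t]$. Write $\M$ for the set of monic polynomials. A \emph{prime} is a monic irreducible polynomial. If $b$ is a power of a prime, we call that prime the \emph{base prime}; otherwise there is no base prime. Automatic functions and Hayes characters are defined in \S\ref{s2}.

\begin{thm}[classification]
\label{main}
A multiplicative function $f:\M\to\C$ is automatic in base $b$ if and only if there are a power $Q\ge1$ of $p$ and a function $\chi$, which is either a primitive Hayes character or zero, with the following properties.
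\begin{enumerate}
\item[(i)] For all but finitely many primes $\pi$, and all $k\ge1$,
\[
f(\pi^k)=\begin{cases}\chi(\pi)^{k/Q}&\text{if }Q\mid k,\\ 0&\text{otherwise.}\end{cases}
\]
\item[(ii)] For every prime $\pi$ other than the base prime, $f(\pi^{k+Q})=\chi(\pi)f(\pi^k)$ for all large $k$.
\item[(iii)] If $\pi$ is the base prime, the sequence $(f(\pi^k))_k$ is eventually periodic.
\end{enumerate}
\end{thm}

The parameter $Q$ has no counterpart in Theorem \ref{integers}. For example, the indicator function of the monic $p$-th powers is multiplicative and automatic. It vanishes at every prime, although every prime divides some element of its support.

The proof rests on an estimate for bilinear sums, given in \S\ref{s3}. The same estimate yields our second result, in which $f$ need not be multiplicative. Here $\M_n$ and $\Pp_n$ are the sets of monic polynomials and of primes of degree $n$, and $\E$ denotes an average.

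\begin{thm}[prime polynomial theorem]
\label{pnt}
For every automatic function $f:\F_q[t]\to\C$ there are $M\in\M$ and $c>0$ such that
\[
\E_{\pi\in\Pp_n}f(\pi)=\E_{x\in\M_n,\ (x,M)=1}f(x)+O(q^{-cn})\qquad(n\to\infty).
\]
\end{thm}

In \S\ref{s4} we deduce Theorem \ref{main}, first for functions that are nonzero at most primes. The general case is reduced to that one through the Frobenius map: the loops of an automaton produce congruences, and these single out the exponent $Q$. Finally, \S\ref{s5} contains an interpretation in terms of algebraic power series and a comment on the scope of Theorem \ref{pnt}.

\section{Preliminaries}
\label{s2}
This section fixes notation and collects standard facts. Put $A=\F_q[t]$, $K=\F_q(t)$, $|x|=q^{\deg x}$ and $d=\deg b$. A function on $\M$ is extended to $A$ by zero. It is \emph{multiplicative} if $f(1)=1$ and $f(xy)=f(x)f(y)$ for coprime $x,y\in\M$. Implied constants and the positive constants $c$, which may change from line to line, can depend on $q$, $b$ and the function under consideration.

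\subsection{Automatic functions}
Let $A_k=\{x\in A:\deg x<kd\}$, and let $\Sigma=A_1$ be the set of \emph{digits}. The value of a word $w=w_0\cdots w_{k-1}\in\Sigma^k$ is $[w]=\sum w_ib^i$, and its length is $\ell(w)=k$. The map $w\mapsto[w]$ is an isomorphism of additive groups from $\Sigma^k$ to $A_k$. We write $\lfloor x/b^k\rfloor$ for the quotient in Euclidean division.

Words act from the right on functions $g:A\to\C$ by
\[
(g\cdot w)(x)=g\bigl(b^{\ell(w)}x+[w]\bigr).
\]

\begin{defn}[automatic function]
A function $f:A\to\C$ is \emph{automatic} if its orbit $\{f\cdot w:w\in\Sigma^*\}$ is finite.
\end{defn}

Since $f([w])=(f\cdot w)(0)$, the orbit is the state set of an automaton that computes $f$. Conversely, a function computed by a finite automaton has a finite orbit, and the direction in which the digits are read does not matter \cite{AS}. An automatic function takes finitely many values. Sums, products and complex conjugates of automatic functions are automatic, and so are periodic functions.

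\begin{lem}[changes of variable]
\label{closure}
Let $f$ be automatic, let $u\in\M$, and let $Q$ be a power of $p$. Then the functions $f(ux)$, $f(x/u)$, $f(x^Q)$ and $f(x^{1/Q})$ are automatic, where the value is $0$ if the argument is not in $A$.
\end{lem}
\begin{proof}
Multiplication by $u$ can be done from the least significant digit, with a carry of degree less than $\deg u$. Long division by $u$ can be done from the most significant digit, with a remainder of degree less than $\deg u$. Both use finite memory. Finally, $(\sum x_ib^i)^Q=\sum x_i^Qb^{Qi}$ with $x_i^Q\in A_Q$. Thus $x\mapsto x^Q$ replaces each digit, injectively, by a block of $Q$ digits.
\end{proof}

\subsection{Characters}
For $M\in\M$ and $l\ge0$, the \emph{class modulo $(M,l)$} of $x\in\M$ consists of $x\bmod M$ and the $l$ coefficients that follow the leading one. The classes prime to $M$ form the group
\[
G_{M,l}=(A/M)^\times\times\bigl(1+t^{-1}\F_q[[t^{-1}]]\bigr)\big/\bigl(1+t^{-l-1}\F_q[[t^{-1}]]\bigr).
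\]

\begin{defn}[Hayes character \cite{Hay}]
A \emph{Hayes character} is a function $x\mapsto\zeta^{\deg x}\chi_0(x)$ on $\M$, where $\zeta$ is a root of unity and $\chi_0$ is a character of some $G_{M,l}$, taken to be $0$ when $(x,M)\ne1$. It is \emph{primitive} if its component on $(A/M)^\times$ is a primitive Dirichlet character.
\end{defn}

Hayes characters are automatic. Indeed, their values are determined by $x\bmod M$, a bounded number of leading digits, and the number of digits modulo a fixed integer.

If $n\ge l+\deg M$, all classes modulo $(M,l)$ contain equally many elements of $\M_n$. For primes we use the following consequence of Weil's Riemann hypothesis for curves \cite{Rhi}. For every $C\in G_{M,l}$, with an absolute implied constant,
\begin{equation}
\label{weil}
\#(\Pp_n\cap C)=\frac{\#\Pp_n}{\#G_{M,l}}+O\bigl((l+\deg M+1)q^{n/2}\bigr).
\end{equation}

For $\theta=\sum\theta_it^i\in\F_q((1/t))$, put $\{\theta\}=\sum_{i<0}\theta_it^i$ and
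\[
\e(\theta)=\exp\bigl(2\pi\sqrt{-1}\,\mathrm{Tr}_{\F_q/\F_p}(\theta_{-1})/p\bigr).
\]
The characters of $A_k$ are the maps $z\mapsto\e(hz/b^k)$ with $h\in A_k$. Orthogonality gives
\begin{equation}
\label{orth}
\E_{y\in\M_n}\e(\theta y)=0\quad\text{unless}\quad\deg\{\theta\}<-n.
\end{equation}

\section{M\"ullner's theorem and its function field analogue}
\label{s3}
We recall the integer case in \S\ref{s3s1} and prove Theorem \ref{pnt} in \S\ref{s3s2}.

\subsection{Original theorem}
\label{s3s1}
M\"ullner \cite{Mul} proved that every value of a primitive automatic sequence has a frequency along the primes. He separates an automaton into a synchronizing part and a finite group. The representations of this group that do not come from congruences have small Fourier coefficients. They are handled by the method of Mauduit and Rivat \cite{MR}, in which two differencing steps remove the high and the low digits of a product.

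We follow this plan and owe both ideas to those papers, although we use none of their results. Over $\F_q[t]$ a frequency can be chosen independently at each digit, so we first have to identify the congruence that an automaton can detect. We obtain it from the differences of words that the automaton does not distinguish.

\subsection{Function field analogue}
\label{s3s2}
Fix an automatic function $f$. Let $\bar w$ be the transformation of the orbit of $f$ induced by a word $w$, and let $\T$ be the finite monoid of these transformations. Let $D_k\subseteq A_k$ be the subgroup generated by the differences $[w]-[w']$ with $w,w'\in\Sigma^k$ and $\bar w=\bar w'$.

\begin{lem}[the modulus of an automaton]
\label{modulus}
There are $M\in\M$, divisible by $b$, and $k_0\ge0$ such that $MA\cap A_k\subseteq D_{k+k_0}$ for all $k$.
\end{lem}
\begin{proof}
The class of $[w]$ in $A_k/D_k$ depends only on $\bar w$, so $D_k$ has index at most $\#\T$. Attaching a digit $0$ at either end of two words shows that $D_k+bD_k\subseteq D_{k+1}$. Hence $D=\bigcup_kD_k$ has index at most $\#\T$ in $A$, and $bD\subseteq D$.

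Two powers $b^i$ and $b^j$, with $i>j\ge1$, therefore act in the same way on $A/D$. Put $M=b^i-b^j$, so that $MA\subseteq D$, and choose $k_0$ with $M\Sigma\subseteq D_{k_0}$. If $Mx\in A_k$, then $x=\sum_{s<k}x_sb^s$ with $x_s\in\Sigma$, and so $Mx=\sum_{s<k}b^sMx_s\in D_{k+k_0}$.
\end{proof}

We fix such an $M$ and call it the \emph{modulus} of $f$. Choose a nonempty word $\omega$ such that $\bar\omega$ is an idempotent in the minimal ideal of $\T$. By the structure theory of finite monoids, $\Gamma=\bar\omega\T\bar\omega$ is a group. Put $\gamma(w)=\overline{\omega w\omega}$. The map $\gamma:\Sigma^*\to\Gamma$ is onto, and
\begin{equation}
\label{gamma}
\gamma(w\omega w')=\gamma(w)\gamma(w').
\end{equation}
Let $N\subseteq\Gamma$ be the subgroup generated by the elements
\begin{equation}
\label{generators}
\gamma(w)\gamma(w')^{-1}\qquad\text{with }\ell(w)=\ell(w')\text{ and }[w]\equiv[w']\bmod M.
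\end{equation}
Replacing $(w,w')$ by $(u\omega w,u\omega w')$ conjugates such an element by $\gamma(u)$, so $N$ is normal. The image of $\gamma(w)$ in $\Gamma/N$ depends only on $\ell(w)$ and $[w]\bmod M$. The next lemma shows that the rest of $\Gamma$ is invisible to additive characters.

\begin{lem}[Fourier decay]
\label{decay}
Let $\Phi:\Gamma\to\C$ have mean zero on every coset of $N$. Then, uniformly in the words $u,v$ and in $\theta$,
\[
\E_{w\in\Sigma^k}\Phi(\gamma(uwv))\,\e(\theta[w])\ll\|\Phi\|_\infty\,q^{-ck}.
\]
\end{lem}
\begin{proof}
Let $H\subseteq L^2(\Gamma)$ be the space of all such functions. The operators $(T_g\Psi)(x)=\Psi(gx)$, for $g\in\Gamma$, are unitary and preserve $H$.

Choose finitely many pairs $(w,w')$ whose elements \eqref{generators} generate $N$. By \eqref{gamma}, appending $\omega0\cdots0$ to both words of a pair does not change its element. By Lemma \ref{modulus}, we may thus assume that all these words have a common length $L$, and that $[w]-[w']\in D_L$ for each pair.

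For a character $\psi$ of $A_L$, consider the operator
\[
P_\psi=\E_{w\in\Sigma^L}\psi([w])\,T_{\gamma(w)}
\]
on $H$. We claim that its norm is less than $1$. Otherwise, by strict convexity, there is a nonzero $\Psi\in H$ such that $\psi([w])T_{\gamma(w)}\Psi$ is independent of $w$. Comparing words with $\bar w=\bar w'$ shows that $\psi$ is trivial on $D_L$. Comparing the two words of each chosen pair then gives $\Psi(\gamma(w)x)=\Psi(\gamma(w')x)$ for all $x$. So $\Psi$ is constant on the cosets of $N$, which forces $\Psi=0$. This proves the claim. As there are finitely many $\psi$, all the norms are at most some $\lambda\in(0,1)$.

Now cut $w\in\Sigma^k$ into $J=\lfloor k/(L+2\ell(\omega))\rfloor$ segments and a remainder. Each segment consists of a central part of length $L$ between two outer parts of length $\ell(\omega)$. Call a segment \emph{good} if both outer parts equal $\omega$. Condition on all outer parts, and then on all other digits except the central parts $w_1,\dots,w_j$ of the good segments. By \eqref{gamma},
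\[
\gamma(uwv)=g_0\gamma(w_1)g_1\cdots\gamma(w_j)g_j
\]
with fixed $g_i\in\Gamma$. Also, $\e(\theta[w])$ is a constant of modulus one times $\prod_i\psi_i([w_i])$, for characters $\psi_i$ of $A_L$. Up to this constant, the conditional average is the value of $T_{g_j}P_{\psi_j}\cdots P_{\psi_1}T_{g_0}\Phi$ at the identity, which is $O(\lambda^j\|\Phi\|_\infty)$.

The segments are good independently, each with a fixed probability $\varrho>0$. So the mean of $\lambda^j$ is $(1-\varrho+\varrho\lambda)^J$, and the lemma follows.
\end{proof}

We use this to decompose $f$ on $\M_n$. An element $x\in\M_n$ has $k=\lfloor n/d\rfloor+1$ digits. If $x$ is chosen uniformly, these digits are independent, and all but the last are uniform. For $1\le r\le k/4$, write $x=[uwv]$ with $\ell(u)=\ell(v)=r$ and $\ell(w)=k-2r$. Let $E_r$ be the set of $x$ for which $u$ or $v$ does not contain $\omega$. Then
\begin{equation}
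\label{exceptional}
\#E_r\ll q^{-cr}\,\#\M_n.
\end{equation}
For $x\notin E_r$, use the first occurrences of $\omega$ to write $u=u_1\omega u_2$ and $v=v_1\omega v_2$. Then
\[
f(x)=\Phi(\gamma(u_2wv_1)),\qquad\text{where }\Phi(g)=(f\cdot\bar u_1g\bar v_2)(0).
\]
Let $\Phi^\flat$ be the average of $\Phi$ over cosets of $N$, and let $\Phi^\sharp=\Phi-\Phi^\flat$. Define $f_r^\flat(x)$ and $f_r^\sharp(x)$ by putting these functions in place of $\Phi$, and let both vanish on $E_r$. We obtain a decomposition into bounded functions,
\begin{equation}
\label{decomposition}
f=f_r^\flat+f_r^\sharp+f1_{E_r}\qquad\text{on }\M_n.
\end{equation}

The class of $x\in\M_n$ modulo $(b^rM,rd)$ determines $u$, $v$ and $[w]\bmod M$. Hence \emph{$f_r^\flat$ and $1_{E_r}$ depend only on this class}. For the remaining term, conditioning on $u,v$ and applying Lemma \ref{decay} gives, uniformly in $\theta$ and $r$,
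\begin{equation}
\label{linear}
\E_{x\in\M_n}f_r^\sharp(x)\,\e(\theta x)\ll q^{-c_0n}
\end{equation}
for some fixed $c_0\in(0,1)$.

\begin{lem}[bilinear sums]
\label{bilinear}
Fix $0<\delta\le1/2$ and put $\rho=\lfloor\delta n/(10d)\rfloor$. Suppose that $m+m'=n$, that $m,m'\ge\delta n$, and that $1\le r\le\rho$. Then for all functions $\alpha,\beta$ bounded by $1$,
\[
\E_{a\in\M_m}\E_{y\in\M_{m'}}\alpha(a)\beta(y)f_r^\sharp(ay)\ll q^{-cn},
\]
where the constants may also depend on $\delta$.
\end{lem}
\begin{proof}
We may assume that $m\le m'$. Put $i_0=\lfloor m/d\rfloor-\rho$ and $i_1=i_0+2\rho$. Then $9\rho\le i_0<i_1\le k-\rho$. So the word $z$ formed by the digits in positions $i_0,\dots,i_1-1$ lies inside $w$, say $w=w_1zw_2$.

Split according to the elements $\bar u_1,\overline{u_2w_1},\overline{w_2v_1},\bar v_2$ of $\T$. This writes $f_r^\sharp$ as a sum of $O(1)$ products $L(x)W(x)R(x)$. Here $L$ is an indicator function of $x\bmod b^{i_0}$, $R$ is an indicator function of $\lfloor x/b^{i_1}\rfloor$, and $W$ is a bounded function of $z$ to which Lemma \ref{decay} applies. It suffices to bound the average $S$ formed with one such product.

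Put $Z=q^{\rho d}$. For $h\in A_{2\rho}$ and $x_0\in A_{i_0}$ we have $\deg(hx_0/b^{i_1})\le-2$. Therefore $\e(h[z]/b^{2\rho})=\e(hx/b^{i_1})$, and the Fourier expansion of $W$ reads
\begin{equation}
\label{expansion}
W(x)=\sum_{h\in A_{2\rho}}\widehat W(h)\,\e(hx/b^{i_1}).
\end{equation}
Lemma \ref{decay}, Parseval's identity and the Cauchy--Schwarz inequality give
\[
\max|\widehat W|\ll q^{-c\rho},\qquad\sum|\widehat W|^2\ll1,\qquad\sum|\widehat W|\ll Z.
\]

Put $j=i_1d-m$, so that $\rho d-d<j\le\rho d$. Let $\sigma$ range over $b^{i_0}A_\rho$, and let $\tau$ range over the polynomials of degree less than $j$. The substitution $(a,y)\mapsto(a+\sigma,y+\tau)$ preserves $\M_m\times\M_{m'}$. The value of $L$ at $(a+\sigma)(y+\tau)$ does not depend on $\sigma$. The value of $R$ there does not depend on $\tau$, because $\deg((a+\sigma)\tau)<i_1d$.

For fixed $a,y$, the factors $\alpha R$ and $\beta L$ are thus functions of $\sigma$ alone and of $\tau$ alone. We remove them by applying the Cauchy--Schwarz inequality in each of these two variables. H\"older's inequality in $(a,y)$ and a translation then give
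\begin{equation}
\label{box}
|S|^4\le\E_{\sigma,\tau}\E_{a,y}W(ay)\,\overline{W((a+\sigma)y)}\;\overline{W(a(y+\tau))}\,W((a+\sigma)(y+\tau)).
\end{equation}
The terms with $\sigma\tau=0$ contribute $O(1/Z)$. In the others we insert \eqref{expansion}, with frequencies $h_1,\dots,h_4$. The resulting phase is
\[
\e\Bigl(\frac{hay+g\sigma y+g'\tau a+h_4\sigma\tau}{b^{i_1}}\Bigr),
\]
where $h=h_1-h_2-h_3+h_4$, $g=h_4-h_2$ and $g'=h_4-h_3$.

Suppose first that $h\ne0$. By \eqref{orth}, the average over $y$ vanishes unless $\deg\{(ha+g\sigma)/b^{i_1}\}<-m'$. If $a$ and $a'$ both satisfy this condition, then
\[
h(a-a')=b^{i_1}y_1+y_0\qquad\text{with }\deg y_0<i_1d-m'\le\rho d\text{ and }\deg y_1<2\rho d.
\]
So at most $Z^3$ values of $a$ satisfy it. Since $q^m\ge Z^{10}$, all terms with $h\ne0$ together contribute $O(Z^7q^{-m})=O(1/Z)$.

Now suppose that $h=0$, and write $\sigma=b^{i_0}s$. Since $m'\ge2\rho d$, the average over $y$ vanishes unless $b^{2\rho}\mid gs$. This leaves $|(s,b^{2\rho})|$ values of $g$. Since $\deg(g'\tau)<i_1d$, the average over $a$ vanishes unless $\deg(g'\tau)<j$. This leaves at most $q^{j-\deg\tau}$ values of $g'$. The averages of these two counts satisfy
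\[
\E_s1_{s\ne0}\,|(s,b^{2\rho})|\le\#\{D\in\M:D\mid b^{2\rho}\}\le(2\rho+1)^d,
\qquad
\E_\tau1_{\tau\ne0}\,q^{j-\deg\tau}=(q-1)j.
\]
For fixed $g,g'$, the coefficients have total size
\[
\sum_{h_4}\bigl|\widehat W(h_4-g-g')\widehat W(h_4-g)\widehat W(h_4-g')\widehat W(h_4)\bigr|
\le\max|\widehat W|^2\sum|\widehat W|^2\ll q^{-c\rho}.
\]
Thus \eqref{box} yields $|S|^4\ll Z^{-1}+\rho^{d+1}q^{-c\rho}$, which proves the lemma.
\end{proof}

We now prove Theorem \ref{pnt}, with a supplement that will be needed in \S\ref{s4}.

\begin{thm}[prime polynomial theorem, refined form]
\label{refined}
Let $f$ be automatic with modulus $M$. Then
\begin{equation}
\label{primes}
\E_{\pi\in\Pp_n}f(\pi)=\E_{x\in\M_n,\ (x,M)=1}f(x)+O(q^{-cn}).
\end{equation}
Moreover, for $C\in\M$ prime to $M$ and any $a\in A$,
\begin{equation}
\label{progression}
\E_{x\in\M_n,\ x\equiv a\bmod C}f(x)=\E_{x\in\M_n}f(x)+O_C(q^{-cn}).
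\end{equation}
\end{thm}
\begin{proof}
Take $\delta=c_0/4$ and $r=\lfloor\delta n/(10d)\rfloor$ in \eqref{decomposition}. There are $O(q^{n/20})$ classes modulo $(b^rM,rd)$. Since $b\mid M$, the estimate \eqref{weil} proves \eqref{primes} for every bounded function of these classes. For such a function, \eqref{progression} holds with no error when $n$ is large, by the Chinese remainder theorem. This applies to $f_r^\flat$ and $1_{E_r}$. Together with \eqref{exceptional}, it also shows that $f1_{E_r}$ contributes $O(q^{-cn})$ to each of the four averages.

It remains to treat $f_r^\sharp$. The indicator function of a residue class is an average of functions $\e(\theta(x-a))$. So \eqref{linear} shows that the sum of $f_r^\sharp$ over any residue class in $\M_n$ is $O(q^{(1-c_0)n})$, uniformly in the class and its modulus. This disposes of the three averages that do not involve primes.

For the fourth, let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions on $\M$. Use the subscripts $\le$ and $>$ for their restrictions to degrees at most $\delta n$ and greater than $\delta n$. Vaughan's identity is
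\[
\Lambda=\Lambda_\le+\mu_\le*\deg-\mu_\le*\Lambda_\le*1+\mu_>*(\Lambda_>*1).
\]
Multiply by $f_r^\sharp$ and sum over $\M_n$. The first term vanishes. The second and third give sums over the multiples of $O(q^{2\delta n})$ polynomials, with coefficients of size at most $n$. They contribute $O(nq^{(1-c_0/2)n})$. The last term gives at most $n$ bilinear sums covered by Lemma \ref{bilinear}, again with coefficients of size at most $n$.

Hence $\sum_{x\in\M_n}\Lambda(x)f_r^\sharp(x)\ll q^{(1-c)n}$. Proper prime powers contribute $O(q^{n/2})$, and $n\,\#\Pp_n\sim q^n$. This finishes the proof.
\end{proof}

\section{Multiplicative functions generated by automata}
\label{s4}
This section proves Theorem \ref{main}. We begin with the case to which \S\ref{s3} applies directly.

\begin{prop}[the dense case]
\label{dense}
Let $f$ be multiplicative and automatic. Suppose that, for all large $m$, it is nonzero at half or more of the primes of degree $m$. Then there are a primitive Hayes character $\chi$ and $M_1\in\M$ such that $f(x)=\chi(x)\ne0$ for all $x\in\M$ prime to $M_1$.
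\end{prop}
\begin{proof}
The nonzero values of $f$ are bounded away from zero. So there is $\kappa>0$ such that, for large $m$,
\[
\Bigl|\E_{\pi,\pi'\in\Pp_m}\overline{f(\pi)f(\pi')}\,f(\pi\pi')\Bigr|
=\Bigl(\E_{\pi\in\Pp_m}|f(\pi)|^2\Bigr)^2+o(1)\ge\kappa.
\]
Apply \eqref{decomposition} to $f(\pi\pi')$, with $n=2m$ and with $r$ large but independent of $m$. The term $f_r^\sharp$ contributes $o(1)$ by Lemma \ref{bilinear}. By \eqref{weil}, the products $\pi\pi'$ become equidistributed in $G=G_{b^rM,rd}$. Thus \eqref{exceptional} lets us fix $r$ so that $E_r$ contributes at most $\kappa/2$ for large $m$.

On polynomials prime to $M$, the function $f_r^\flat$ is a linear combination of the characters of the fixed group $G$, with bounded coefficients. It follows that, for some character $\chi_0$ of $G$, the average of $f\overline{\chi_0}$ over $\Pp_m$ does not tend to zero.

Let $M_0$ be the modulus of $f\overline{\chi_0}$, and put $g(x)=f(x)\overline{\chi_0(x)}1_{(x,M_0)=1}$. This function is multiplicative and automatic. By \eqref{primes}, its means $a_n=\E_{x\in\M_n}g(x)$ do not tend to zero. Let $M_1$ be the product of $M$, $M_0$ and the modulus of $g$.

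Fix $y\in\M$ prime to $M_1$, and average the identity $g(xy)=g(x)g(y)$ over the $x\in\M_n$ prime to $y$. These $x$ form a union of residue classes modulo $y$. The products $xy$ form a union of residue classes modulo $y^2$ in $\M_{n+\deg y}$. Therefore \eqref{progression} gives
\[
a_{n+\deg y}=g(y)\,a_n+o(1).
\]
As $a_n$ does not tend to zero, the restriction of $g$ to polynomials prime to $M_1$ is nowhere zero, is completely multiplicative, and depends only on the degree. All large degrees occur, so this restriction is $\zeta^{\deg y}$ for some $\zeta\ne0$. Since $g$ takes finitely many values, $\zeta$ is a root of unity. We take for $\chi$ the primitive Hayes character that induces $\zeta^{\deg}\chi_0$.
\end{proof}

Now let $f$ be any multiplicative automatic function, and put $X=\{x\in\M:f(x)\ne0\}$. For coprime $x,y\in\M$, we have $xy\in X$ if and only if both $x$ and $y$ lie in $X$.

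Let $\LL$ be the regular language of words that have their value in $X$ and end in a nonzero digit. Take a deterministic automaton for $\LL$, and discard the states that lie on no accepting path. Call a state \emph{branching} if it carries two distinct loops of the same length. The distinction between automata with and without such states is also used in the integer case \cite{Kon}.

Between two given non-branching states in one strongly connected component there is at most one path of each length. So a path that avoids branching states is determined by the times and transitions at which it changes component, together with its length and end points. Hence
\begin{equation}
\label{growth}
\#\{x\in X:\deg x\le n,\ \text{the path of $x$ meets no branching state}\}\ll n^{O(1)}.
\end{equation}

\begin{lem}[no branching]
\label{thin}
If no state is branching, then $X\subseteq\{b^kx:k\ge0,\ x\in X_0\}$ for a finite set $X_0\subseteq\M$.
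\end{lem}
\begin{proof}
Every sufficiently long word of $\LL$ has the form $uvw$, where $v$ is a loop of some length $l\ge1$. Summing a geometric series gives
\[
x_i:=[uv^iw]=\alpha b^{li}+\beta\in X\qquad(i\ge0),
\]
with $\alpha,\beta\in K$. Here $\deg x_i=ldi+O(1)$, so $\alpha\ne0$. It is enough to prove that $\beta=0$. In that case $x_1=b^lx_0$, and the lemma follows by induction on the length.

Suppose that $\beta\ne0$. Let $S$ be the finite set of primes at which $b$, $\alpha$ or $\beta$ is not a unit. Write $x_i=\beta(1-y_i)$ with $y_i=-\alpha b^{li}/\beta$, and choose $a$ such that $b^l$ is not a $p^a$-th power in $K$. Call $i$ \emph{good} if $y_i$ is not a $p^a$-th power. At least one of any two consecutive indices is good.

For good $i$ we have $y_i=z^{p^j}$, where $j<a$ and the derivative $z'$ is nonzero. As $z$ is a unit outside $S$, we can write $z'/z=R/\prod_{\pi\in S}\pi$ with $R$ a nonzero polynomial of bounded degree. If $v_\pi(1-z)>0$, then
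\[
v_\pi(1-z)\le1+v_\pi(z')=1+v_\pi(z'/z)\le1+\deg R.
\]
Since $1-y_i=(1-z)^{p^j}$, the prime factors of $x_i$ have bounded multiplicities, uniformly for good $i$.

Let $s(n)$ be the number of primes dividing $x_nx_{n+1}\cdots x_{2n}$. Each of them has a positive power in $X$ of degree $O(n)$. Products of these powers give $2^{s(n)}$ elements of $X$ of degree $O(ns(n))$. By \eqref{growth}, $s(n)\ll\log n$.

Consequently, for every good $i\in[n,2n]$, the polynomial $x_i$ has a prime factor of degree $\gg n/\log n$. Among the first $s(n)+1$ good indices in this range, two indices $i<i'$ share such a factor $\pi$, and $i'-i\ll\log n$. For large $n$ we have $\pi\notin S$, so $\pi$ divides $b^{l(i'-i)}-1$. This is a nonzero polynomial of degree $O(\log n)$, a contradiction.
\end{proof}

In the other case the loops determine a power of the Frobenius map, and composing with it makes $f$ dense.

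\begin{prop}[the Frobenius exponent]
\label{frobenius}
If some state is branching, there are a power $Q$ of $p$, a primitive Hayes character $\chi$ and $M_1\in\M$ such that:
\begin{enumerate}
\item[(a)] $f(y^Q)=\chi(y)\ne0$ for all $y\in\M$ prime to $M_1$;
\item[(b)] $X$ has finite image in $K^\times/(K^\times)^Q$.
\end{enumerate}
\end{prop}
\begin{proof}
At each branching state fix two distinct loops $v_0,v_1$ of the same length $l$. Consider a word $uw\in\LL$ in which $u$ leads to that state, and put
\[
x=[uw],\qquad\Delta=b^{\ell(u)}([v_1]-[v_0])\ne0.
\]
Let $Q(u,w)$ be the largest power $Q$ of $p$ such that both $b^l$ and $x/\Delta$ are $Q$-th powers in $K$. Choose the state and the words $u,w$ so that $Q=Q(u,w)$ is minimal. Write $b^l=B^Q$ and $x/\Delta=\xi^Q$, with $B\in A$ and $\xi\in K$. By the definition of $Q(u,w)$, the derivatives $B'$ and $\xi'$ are not both zero.

For all $\epsilon_0,\dots,\epsilon_{n-1}\in\{0,1\}$, the set $X$ contains
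\[
[uv_{\epsilon_0}\cdots v_{\epsilon_{n-1}}w]=[uv_0^nw]+\Delta\sum_{i<n}\epsilon_ib^{li}.
\]
Let $C\in\M$ be prime to $b$. The map $z\mapsto[v_0]+b^lz$ permutes $A/C$, so $[uv_0^nw]\equiv x\bmod C$ for infinitely many $n$. The sequence $b^{li}\bmod C$ is periodic. For large $n$, the sums $\sum\epsilon_ib^{li}$ therefore cover the image of $\F_p[b^l]=\{z^Q:z\in\F_p[B]\}$. We conclude that
\begin{equation}
\label{congruence}
\text{for every $z\in\F_p[B]$, some element of $X$ is congruent to $\Delta(\xi+z)^Q$ modulo $C$.}
\end{equation}

Let $\pi$ be a prime of large degree $m$. Then $b$, $\Delta$, $\xi$ and whichever of $B',\xi'$ are nonzero are units at $\pi$. The proper subfields of $\F_{q^m}$ contain $O(q^{m/2})$ elements in all, and each has at most $\deg B$ preimages under $B$. So, after excluding $O(q^{m/2})$ primes, we may assume that $B$ generates $A/\pi$ over $\F_p$. Choose $z\in\F_p[B]$ with $v_\pi(\xi+z)\ge1$.

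We can arrange that this valuation is exactly $1$. If $B'=0$, this holds already, because $(\xi+z)'=\xi'$ is a unit at $\pi$. If $B'\ne0$, let $P$ be the minimal polynomial of $B\bmod\pi$ over $\F_p$. Then $P(B)'=P'(B)B'$ is a unit at $\pi$, so $v_\pi(P(B))=1$, and either $z$ or $z+P(B)$ will do.

By \eqref{congruence} with $C=\pi^{Q+1}$, some element of $X$ has valuation exactly $Q$ at $\pi$. Thus $f(\pi^Q)\ne0$. The function $y\mapsto f(y^Q)$ is multiplicative, and it is automatic by Lemma \ref{closure}. Proposition \ref{dense} now gives (a).

For (b), let $x_1=[u_1w_1]\in X$, where $u_1$ leads to a branching state with chosen loops $v_0,v_1$. The minimality of $Q$ shows that $x_1\in b^{\ell(u_1)}([v_1]-[v_0])(K^\times)^Q$. There are only finitely many such classes. Finally, let $x_1\in X$ be arbitrary. By (a), we have $x_1y^Q\in X$ for all $y\in\M$ prime to $x_1M_1$. The number of these elements grows exponentially with the degree. By \eqref{growth}, the path of one of them meets a branching state, so $x_1$ lies in one of the same classes.
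\end{proof}

It remains to control the finitely many exceptional primes.

\begin{lem}[local factors]
\label{local}
In the situation of Proposition \ref{frobenius}, let $\pi$ be a prime other than the base prime. Then $f(\pi^{k+Q})=\chi(\pi)f(\pi^k)$ for all large $k$.
\end{lem}
\begin{proof}
Fix $0\le i<Q$ and put $c_j=f(\pi^{i+jQ})$. Factor $\chi=\chi_\pi\chi_1$, where $\chi_\pi$ is a primitive Dirichlet character modulo a power of $\pi$, possibly trivial, and the Hayes character $\chi_1$ has modulus prime to $\pi$. Let $O_\pi$ be the completion of $A$ at $\pi$. Define a locally constant function on $O_\pi\setminus\{0\}$ by
\[
\varphi(\pi^jz)=c_j\,\chi_1(\pi)^{-j}\chi_\pi(z)\qquad(z\in O_\pi^\times).
\]
Let $C$ be the product of the primes other than $\pi$ that divide $M_1$. The function $g(y)=f(\pi^iy^Q)\overline{\chi_1(y)}$ is automatic. By Proposition \ref{frobenius}(a), it agrees with $\varphi$ on the monic polynomials prime to $C$.

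Write $b=\pi^eb_1$ with $\pi\nmid b_1$. The hypothesis says that $\deg b_1\ge1$. So for large $k$, the polynomials $r\equiv1\bmod C$ with $\deg r<k\deg b_1$ outnumber the orbit of $g$. Each $\pi^{ek}r$ lies in $A_k$. Hence there are two such polynomials $r\ne r'$ with
\[
g\bigl(\pi^{ek}(b_1^ky+r)\bigr)=g\bigl(\pi^{ek}(b_1^ky+r')\bigr)\qquad(y\in A).
\]
Let $y$ range over the monic multiples of $C$. Both arguments are then monic and prime to $C$, and the elements $z=b_1^ky+r$ are dense in $O_\pi$. With $h=r'-r$, we obtain
\[
\varphi(\pi^{ek}z)=\varphi(\pi^{ek}(z+h))\qquad(z\in O_\pi\setminus\{0,-h\}).
\]
As $\varphi$ is locally constant at $\pi^{ek}h\ne0$, it is constant on a punctured neighbourhood of $0$.

If $\chi_\pi$ is nontrivial, this forces $c_j=0$ for large $j$. Otherwise $\chi=\chi_1$, and $c_j\chi(\pi)^{-j}$ is eventually constant. In both cases $c_{j+1}=\chi(\pi)c_j$ for large $j$.
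\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f$ is automatic. If no state is branching, Lemma \ref{thin} gives (i) and (ii) with $\chi=0$ and $Q=1$. Otherwise (i) follows from Proposition \ref{frobenius}, and (ii) is Lemma \ref{local}. If $b=\pi^e$, then $f(\pi^{ek+i})=(f\cdot0^k)(\pi^i)$ is eventually periodic in $k$. This gives (iii).

Conversely, assume (i)--(iii). Let $\chi_Q$ be the multiplicative function whose Euler factor $\sum_k\chi_Q(\pi^k)T^k$ is $(1-\chi(\pi)T^Q)^{-1}$ at every prime. It is either $\chi(x^{1/Q})$ or the indicator function of $\{1\}$, so it is automatic. Let $h$ be the multiplicative function whose Euler factor is $1$ at the base prime and
\[
(1-\chi(\pi)T^Q)\sum_{k\ge0}f(\pi^k)T^k
\]
at every other prime. By (i) and (ii), $h$ has finite support. So $f_0(x)=\sum_uh(u)\chi_Q(x/u)$ is automatic by Lemma \ref{closure}. If there is no base prime, then $f=f_0$.

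If $b=\pi^e$, then $f_1=f1_{\pi\nmid x}=f_01_{\pi\nmid x}$ is automatic, and
\[
f(b^ky)=\sum_{i<e}f(\pi^{ek+i})\,f_1(y/\pi^i)\qquad(b\nmid y).
\]
By (iii), an automaton can keep track of the tuple $(f(\pi^{ek+i}))_{i<e}$ while it reads the $k$ initial zeros. It then evaluates the right-hand side on the remaining digits. Hence $f$ is automatic.
\end{proof}

The analogue of the conjecture of Bell, Bruin and Coons is the case $k=1$ of (i).

\begin{cor}
\label{bbc}
A multiplicative automatic function on $\M$ either agrees with a Hayes character at all but finitely many primes, or vanishes at all but finitely many primes.
\end{cor}

\begin{ex}
Dirichlet characters do not suffice in Corollary \ref{bbc}. Let $\psi$ be a nontrivial additive character of $\F_q$. The function $t^n+a_1t^{n-1}+\cdots\mapsto\psi(a_1)$ is completely multiplicative and automatic. By \eqref{weil}, it takes each of its values at infinitely many primes in every invertible residue class.
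\end{ex}

\section{Concluding remarks}
\label{s5}

\subsection{Algebraic power series}
Take $q=p$ and $b=t$. For $x\in\F_p[t]$, let $n(x)$ be the integer whose base-$p$ digits are the coefficients of $x$. Let $f$ be a multiplicative function on $\M$ with values in a finite field $F$ of characteristic $p$. By Christol's theorem \cite{Chr}, the series $\sum_xf(x)T^{n(x)}$ is algebraic over $F(T)$ exactly when $f$ is automatic. The multiplicative monoid of $F$ embeds in that of $\C$. Theorem \ref{main} therefore lists all algebraic series of this form.

\subsection{Sets of density zero}
The error term in Theorem \ref{pnt} is measured against the number of all primes of degree $n$, and its exponent depends on the automaton. For the indicator function of a set of density zero, the theorem gives an upper bound but in general no asymptotic formula. In particular, it does not contain the results on restricted digits in \cite{Por,AL}. Theorem \ref{main} has no such limitation, because multiplicativity lets us pass from a sparse support to a dense one by Proposition \ref{frobenius}.

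\end{document}
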